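\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{The identifiability of multitype Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the birth and death rates of a particle depend on a type which changes along lineages. Can the rates be recovered from the genealogy of the survivors? This is the identifiability problem for the state-dependent diversification models of evolutionary biology. Dragomir, Allman and Rhodes answered it for generic models without deaths. We solve it for all parameter values, with deaths, hidden types and incomplete sampling. When the types of the sampled particles are visible and the type chain is irreducible, the law of the genealogy of three uniformly chosen particles already determines every rate.
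\end{abstract}

\section{Introduction}

Let $E$ be a finite set of types. Consider a population descended from one particle, in which a particle of type $i$ splits in two at rate $\lambda_i$, dies at rate $\mu_i$, and switches to type $j$ at rate $q_{ij}$. After a time $T$ some of the living particles are sampled, and we are shown their genealogical tree. We may also be told something about their present types. We see neither the extinct lineages nor the types of any ancestors.

In biology the particles are species, and these are the models BiSSE, MuSSE and HiSSE \cite{MMO,Fitz,BO}, the standard tools for testing whether a trait affects speciation or extinction. Their use presupposes an answer to the following question.
\begin{quote}
\emph{Does the law of the tree determine the rates?}
\end{quote}
The question became pressing when Louca and Pennell \cite{LP} showed that one-type models with time-dependent rates are far from identifiable; see \cite{MRH} for the ensuing discussion. The best positive result we know of for several types is that of Dragomir, Allman and Rhodes \cite{DAR}. It concerns generic parameters and assumes $\mu=0$, so that no lineage is ever lost.

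Our goal is to determine exactly which pairs of models produce the same law. The density of the tree factorises over its splits. This lets us treat joining two trees as a multiplication, from which we recover the types. For uniform samples, the method comes from Johnston \cite{J}, who showed that the genealogy of a uniform sample from a Galton-Watson tree is a mixture, over one parameter in $[0,1]$, of trees whose densities factorise over their splits. We use this representation in reverse. Differentiating in the split times gives the moments of the mixing parameter.

We begin with the case of one type, where everything is explicit.

\section{The case of one type}\label{sec:one}

We measure time by \emph{height}: the present is at height $0$ and the initial particle starts at height $T$. Write $r=\lambda-\mu$, and suppose each living particle is recorded with probability $\rho$. The density of a given planar tree with $k$ leaves and splits at heights $t_1,\ldots,t_{k-1}$ is
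\begin{equation}\label{one}
\lambda^{-1}(\lambda\rho)^k R_T\prod_{j=1}^{k-1}R_{t_j},\qquad R_t=\Big(\cosh\frac{rt}{2}-\frac{\alpha}{r}\sinh\frac{rt}{2}\Big)^{-2},\qquad \alpha=r-2\lambda\rho,
\end{equation}
with the obvious limit when $r=0$. This is classical \cite{NMH,Sta}, and is a special case of Lemma \ref{density} below.

\subsection{One type, independent sampling}
After conditioning on the tree being non-empty, \eqref{one} depends only on $r$ and $\lambda\rho$. So $\lambda$ and $\mu$ cannot be recovered unless $\rho$ is known \cite{Sta}. If the rates depend on the height, the law depends only on $\lambda(0)\rho$ and the \emph{pulled} rate $r+\dot\lambda/\lambda$. A whole function is then left undetermined \cite{LP}.

\subsection{One type, uniform sampling}
Now choose three particles uniformly from the living population, whose size we are not told. By \cite{J,Lam}, the density of the two split heights is proportional to
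\[
\int R_{t_1}R_{t_2}\,m(d\alpha),
\]
where $\alpha=r-2\lambda y$, and $m$ is a probability measure under which $y$ has a positive density on $(0,1)$. We have
\[
R_t=1+\alpha t+\tfrac14(3\alpha^2-r^2)t^2+\cdots .
\]
The coefficient of $t_1t_2$ in the density gives the second moment of $\alpha$. The coefficient of $t_1^2$ then gives $r^2$. The coefficient of $t^n$ in $R_t$ is a polynomial in $\alpha$ of degree $n$ which depends only on $r^2$, so we obtain all the moments of $m$. Finally, the support of $m$ is $[r-2\lambda,r]$, and this reveals both rates.

We will see that three particles suffice for any number of observed types, although there is then no formula like \eqref{one}.

\section{Main results}

\subsection{Overview of results}
Theorem \ref{main} is the classification. It says that there are just two obstructions to identifiability: the trade-off between birth rates and sampling probabilities seen above, and the splitting of a type into indistinguishable copies. Theorem \ref{uniform} shows that uniform samples determine as much as the whole tree does. Theorem \ref{asymptotic} shows that when $T$ is large, a single tree can replace knowledge of the law.

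We then consider two extensions. With time-dependent rates, the effect of the type on the rates remains identifiable even though the rates themselves do not (Corollary \ref{contrast}). When types may change at birth, identifiability holds generically for observed types and fails for hidden ones (Theorem \ref{clado}).

\subsection{Definitions}
Products and quotients of vectors in $\R^E$ are taken coordinatewise. A vector stands for the corresponding diagonal matrix where a matrix is expected. The standard basis is $(e_i)$, and $\one=\sum_ie_i$. Laws on $E$ are row vectors. Primes always refer to a second model, and dots to derivatives in the height.

In a \emph{model}, the initial type has law $\pi$, and particles behave independently. A particle of type $i$
\begin{itemize}
\item dies at rate $\mu_i\ge0$;
\item switches to type $j\ne i$ at rate $q_{ij}\ge0$;
\item is replaced by an ordered pair of types $(j,l)$ at rate $\lambda_{ijl}=\lambda_{ilj}\ge0$.
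\end{itemize}
Put $\lambda_i=\sum_{j,l}\lambda_{ijl}$, $r=\lambda-\mu$, $q_{ii}=-\sum_{j\neq i}q_{ij}$ and $Q=(q_{ij})$. The model is \emph{local} if children always inherit the type of their parent and every $\lambda_i$ is positive. The models of the introduction are local. Rates are constant unless we say otherwise.

Let $C$ be a finite set of marks. At height $0$, independently of the others, a particle of type $i$ is \emph{recorded} with mark $c$ with probability $\rho_c(i)$. It goes unrecorded with probability $1-\rho(i)$, where $\rho=\sum_c\rho_c$. We say that the types are \emph{observed} if $C=E$ and $\rho_c=\rho(c)e_c$. If $|C|=1$ they are completely hidden.

Let $N$ be the number of recorded particles, and let $\T$ be the tree which they span. This is a planar binary tree with a mark at each leaf and a height at each split. The planar order carries no information, since it can be generated by fair coin tosses. On $\{N\ge k\}$, let $\T_k$ be the tree spanned by a uniformly chosen set of $k$ recorded particles.

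Two models with the same $C$ and $T$, but possibly different sets of types, are \emph{congruent} if they give the same law of $\T$ conditioned on $\{N\ge1\}$. They have \emph{the same $k$-sample} if they give the same law of $\T_k$ conditioned on $\{N\ge k\}$. Congruent models have the same $k$-sample for every $k$.

The \emph{pulled parameters} of a local model are
\begin{equation}\label{pulled}
B_{ij}=\frac{\lambda_iq_{ij}}{\lambda_j}\ \ (i\ne j),\qquad B_{ii}=r_i+q_{ii},\qquad a_c=\lambda\rho_c,\qquad \ell_i=\frac{\pi_i}{\lambda_i}.
\end{equation}
We write $a=\sum_ca_c$. A partition of $E$ is \emph{equitable} if $B$ maps functions constant on its blocks to functions constant on its blocks. It is \emph{stable} if, in addition, each $a_c$ is constant on its blocks.

There is a coarsest stable partition (Lemma \ref{span}). Let $\bar B$ and $\bar a_c$ be the matrix and vectors induced on its blocks, and let $\bar\ell_I=\sum_{i\in I}\ell_i$ for each block $I$. We call $(\bar B,(\bar a_c),\bar\ell)$ the \emph{reduction} of the model.

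\subsection{Hypotheses}
We always assume that $\rho(i)>0$ for every $i$. For local models we also exclude types which never occur. Precisely, we assume that the chain with generator $Q$, started from $\pi$ at height $T$, has a positive probability of being at each type at each height $t<T$. A local model is \emph{irreducible} if $Q$ is irreducible.

\subsection{Fixed-$T$ results}

\begin{thm}\label{main}
Two local models are congruent if and only if their reductions agree, up to relabelling the blocks and multiplying $\bar\ell$ by a positive constant.
\end{thm}

In applications the sampling fractions are usually taken as known. By this we mean that there are given numbers $p_c\in(0,1]$ with $\sum_c\rho_c/p_c=\one$. In other words, every particle has a mark, and those with mark $c$ are recorded with probability $p_c$.

Call a partition \emph{lumpable} if $\lambda$, $\mu$, each $\rho_c$, and the functions $i\mapsto\sum_{j\in J}q_{ij}$ for blocks $J$, are all constant on blocks. Merging the types in each block then gives a smaller model with the same tree. A model is \emph{minimal} if the only lumpable partition is the one into singletons. This holds if the types are observed, or if the pairs $(\lambda_i,\mu_i)$ are distinct.

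\begin{cor}\label{known}
Two minimal local models with the same sampling fractions $(p_c)$ are congruent if and only if they have the same number of types and, after relabelling, the same $\lambda$, $\mu$, $Q$, $(\rho_c)$ and $\pi$.
\end{cor}

Our next result concerns uniform samples, where $N$ is not observed.

\begin{thm}\label{uniform}
Two irreducible local models are congruent in each of the following cases.
\begin{enumerate}
\item[(a)] The types are observed, and the models have the same $k$-sample for a single $k\ge3$.
\item[(b)] The models have the same $k$-sample for infinitely many $k$.
\end{enumerate}
\end{thm}

In particular, take $\rho=\one$ in part (a) and apply Corollary \ref{known}. The joint law of the genealogy and the types of three uniformly chosen living particles determines $\lambda$, $\mu$, $Q$ and $\pi$.

\subsection{Asymptotic-$T$ results}
An irreducible local model is \emph{supercritical} if the Perron eigenvalue $\gamma$ of $Q+r$ is positive. Two models can be told apart from one observation, with error probabilities tending to zero, exactly when the total variation distance between the two laws tends to one.

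\begin{thm}\label{asymptotic}
Consider two irreducible supercritical local models, and let $T\to\infty$.
\begin{enumerate}
\item[(a)] The total variation distance between the laws of $\T$ given $\{N\ge1\}$ tends to one if and only if no relabelling makes the pairs $(\bar B,(\bar a_c))$ agree.
\item[(b)] Let $k=k_T\to\infty$ with $k_T=o(e^{\min(\gamma,\gamma')T})$. Suppose no relabelling makes the matrices induced by $B$ and $B'$ on their coarsest equitable partitions agree. Then the total variation distance between the laws of $\T_k$ given $\{N\ge k\}$ tends to one.
\end{enumerate}
\end{thm}

\subsection{Extensions}
First let the rates of a local model depend on the height, with $\mu$ and $Q$ continuous and $\lambda$ positive and continuously differentiable. In \eqref{pulled} we add $\dot\lambda_i/\lambda_i$ to $B_{ii}$, and we set $a_c=\lambda(0)\rho_c$ and $\ell=\pi/\lambda(T)$. Call the model \emph{separated} if the vectors $(a_c(i))_{c\in C}$ are distinct for distinct $i$.

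\begin{thm}\label{timedep}
Two separated time-dependent local models, each with at most $d$ types, are congruent if and only if after relabelling they have the same $(B(t))_{t\in[0,T]}$, the same $(a_c)$, and proportional $\ell$. For congruence it is enough that the two conditional laws agree on trees with at most $3d$ leaves, or at most three leaves if the types are observed.
\end{thm}

\begin{cor}\label{contrast}
Consider two such models with observed types and the same $\rho$, in which $Q$ and $Q'$ are constant and irreducible. They are congruent if and only if $Q'=Q$, $\pi'=\pi$, and there is a positive $C^1$ function $g$ with $g(0)=1$ such that
\[
\lambda_i'(t)=g(t)\lambda_i(t),\qquad r_i'(t)=r_i(t)-\dot g(t)/g(t)\qquad\text{for all $i$ and $t$}.
\]
In particular, the functions $\lambda_i(t)/\lambda_j(t)$ and $r_i(t)-r_j(t)$ are identifiable.
\end{cor}

Now return to constant rates, but allow types to change at birth, as in the model ClaSSE \cite{GI}.

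\begin{thm}\label{clado}
Fix $E$ and $(\rho_c)$.
\begin{enumerate}
\item[(a)] If the types are observed, then for Lebesgue-almost every choice of the rates and of $\pi$, no other choice gives a congruent model.
\item[(b)] If the vectors $\rho_c$ do not span $\R^E$, then every model whose rates and initial probabilities are all positive is congruent to infinitely many models with different rates.
\end{enumerate}
\end{thm}

\subsection{Further discussion of related literature}
The closest earlier work is \cite{DAR}. It proves generic identifiability, up to relabelling, of the pure-birth model with hidden types, from a limiting distribution associated with one large tree. Corollary \ref{known} and Theorem \ref{asymptotic}(a) remove the genericity, allow deaths and incomplete sampling, and do not require the number of types to be known.

Tarasov and Uyeda \cite{TU} used lumpability to construct congruent models with hidden types. Corollary \ref{known} shows that for local models with known sampling fractions there are no other examples. For one type, Legried and Terhorst \cite{LT} proved that piecewise constant rates are identifiable. Stadler and Steel \cite{SS} studied the symmetry which exchanges birth and death rates. A version of that symmetry is the last possibility we have to exclude in proving Theorem \ref{uniform}(a).

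The formulas of Section \ref{sec:dens} are not new, and we include their proofs for completeness. Lemma \ref{density} is the likelihood of \cite{MMO}, written using a linear flow as in \cite{LPflow}. Lemma \ref{mixture} is the mixture formula of \cite{J}. See \cite{Lam} for binary trees and \cite{JL,APH} for several types.

Three of our algebraic arguments have precedents elsewhere. The link between trees and equitable partitions parallels the characterisation of colour refinement by counts of tree homomorphisms \cite{Dvo,DGR}. The use of a quadratic and a cubic form in Theorem \ref{timedep} is familiar from latent variable models \cite{AGHKT}. The change of basis in Theorem \ref{clado}(b) is the usual one for hidden Markov chains \cite{IAK}.

Our results concern identifiability only, and give no rates of estimation. We do not know whether one sample size suffices in Theorem \ref{uniform}(b).

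\subsection{Organisation of the paper}
Section \ref{sec:dens} derives the tree densities. Sections \ref{sec:fixed} and \ref{sec:asy} prove the fixed-$T$ and asymptotic-$T$ results. Section \ref{sec:ext} treats the extensions.

\section{Tree densities and the mixture formula}\label{sec:dens}

\subsection{Thinned trees}
In this subsection the rates may depend on the height. Define a symmetric product and a matrix by
\[
(f\circ g)_i=\sum_{j,l}\lambda_{ijl}f_jg_l,\qquad Mf=Qf+2\,(\one\circ f)-(\lambda+\mu)f.
\]
For a local model, $f\circ g=\lambda fg$ and $M=Q+r$.

For $y\in[0,1]$, retain each recorded particle independently with probability $y$. Let $\T^y$ be the tree spanned by the retained particles. Let $u^y_i(t)$ be the probability that a particle of type $i$ at height $t$ has a retained descendant. The backward equation reads
\begin{equation}\label{ueq}
\dot u^y=Mu^y-u^y\circ u^y,\qquad u^y(0)=y\rho.
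\end{equation}
Let $P^y_t$ be the invertible matrix solving the linearised equation
\begin{equation}\label{Peq}
\dot P^y_t=A^y(t)P^y_t,\qquad P^y_0=I,\qquad A^y(t)f=Mf-2u^y(t)\circ f.
\end{equation}
We associate with a split at height $t$ the product
\begin{equation}\label{star}
f\star_t^yg=(P^y_t)^{-1}\big(P^y_tf\circ P^y_tg\big),
\end{equation}
where $\circ$ uses the rates at height $t$.

For each tree $\tau$, define $V^y_\tau\in\R^E$ recursively. If $\tau$ is a single leaf with mark $c$, then $V^y_\tau=\rho_c$. If $\tau$ consists of $\tau_1$ and $\tau_2$ joined at height $t$, then $V^y_\tau=V^y_{\tau_1}\star^y_tV^y_{\tau_2}$. We omit the superscript when $y=1$.

Densities are taken with respect to counting measure on marked planar shapes and Lebesgue measure on the split heights.

\begin{lem}\label{density}
The density of $\T^y$ at a tree $\tau$ with $k\ge1$ leaves is $y^k\pi P^y_TV^y_\tau$.
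\end{lem}

\begin{proof}
We use induction on $k$, for all starting heights and types at once. Let $\phi$ be a bounded measurable function supported on one marked shape with $k$ leaves. Let $p_i(t)$ be the expectation of $\phi(\T^y)$ when we start from type $i$ at height $t$.

Decompose according to the first event. A split in which just one child has retained descendants leaves no trace in $\T^y$. Hence, in integrated form,
\[
\dot p=Qp-(\lambda+\mu)p+2(\one-u^y)\circ p+g=A^yp+g,
\]
where $g(s)$ accounts for a split at height $s$ in which both children have retained descendants. Therefore
\[
p(t)=P_t^y\Big(p(0)+\int_0^t(P_s^y)^{-1}g(s)\,ds\Big).
\]
If $k=1$ and the mark is $c$, then $g=0$ and $p(0)=y\phi\rho_c$, as required.

If $k\ge2$, then $p(0)=0$. The two children evolve independently. By induction, $g(s)$ is the integral over $\tau_1$ and $\tau_2$ of $y^k\phi(\tau)\,P_s^yV^y_{\tau_1}\circ P_s^yV^y_{\tau_2}$, where $\tau$ joins them at height $s$. Now use \eqref{star}.
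\end{proof}

\subsection{Uniform samples}
Write $c_k=k/\P(N\ge k)$, assuming that the denominator is positive, as it is for local models.

\begin{lem}\label{mixture}
The density of $\T_k$ conditioned on $\{N\ge k\}$ is
\begin{equation}\label{mix}
c_k\int_0^1y^{k-1}\,\pi P^y_TV^y_\tau\,dy.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\T$, and suppose $N=n\ge k$. A given set of $k$ leaves is exactly the retained set with probability $y^k(1-y)^{n-k}$. By the beta integral,
\[
\int_0^1y^k(1-y)^{n-k}\,\frac{k\,dy}{y}=\binom nk^{-1}.
\]
So for any measurable set $H$ of trees with $k$ leaves, $\P(\T_k\in H,N\ge k)=\int_0^1\P(\T^y\in H)\,k\,dy/y$. Apply Lemma \ref{density}.
\end{proof}

The definition of $V^y_\tau$ makes sense for arbitrary split heights in $[0,T]$, whether or not they increase towards the root. We call $\tau$ a \emph{formal tree} when we allow this.

\begin{lem}\label{formal}
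Suppose the rates are constant. Two models are congruent if and only if there is $\kappa>0$ such that $\pi P_TV_\tau=\kappa\,\pi'P_T'V'_\tau$ for every formal tree $\tau$. If two models have the same $k$-sample, then \eqref{mix} is the same for both, for every formal tree with $k$ leaves.
\end{lem}

\begin{proof}
The equations \eqref{ueq} and \eqref{Peq} are polynomial. Their solutions are therefore jointly real-analytic in $(y,t)$ on a neighbourhood of $[0,1]\times[0,T]$. So for each marked shape, the expressions in question are analytic in the heights on $[0,T]^{k-1}$.

Genuine trees fill a subset of this cube with non-empty interior. Equality almost everywhere on that subset extends to the whole cube. Conversely, proportional densities give the same conditional law.
\end{proof}

We may differentiate these identities in the heights. By multilinearity, we may also place at each leaf any linear combination of the $\rho_c$, using the same coefficients in both models.

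\subsection{Local models}
For a local model, possibly time-dependent, put
\[
x^y(t)=\lambda(t)u^y(t),\qquad R^y_t=\lambda(t)P^y_t\lambda(0)^{-1},\qquad W^y_\tau=\lambda(0)V^y_\tau.
\]
Then \eqref{ueq} and \eqref{Peq} become
\begin{equation}\label{xeq}
\dot x^y=Bx^y-(x^y)^2,\quad x^y(0)=ya,\qquad \dot R^y_t=(B-2x^y(t))R^y_t,\quad R^y_0=I.
\end{equation}
The vector $W^y_\tau$ is built from the vectors $a_c$ at the leaves using the products
\[
f*^y_tg=(R^y_t)^{-1}\big((R^y_tf)(R^y_tg)\big),
\]
and we have
\begin{equation}\label{pulleddens}
\pi P^y_TV^y_\tau=\ell R^y_TW^y_\tau.
\end{equation}

We will need a positivity property. Since $A^y=Q+r-2\lambda u^y$ and $0\le u^y\le1$, the Feynman-Kac formula shows that for $s\le t$ the entries of $P^y_t(P^y_s)^{-1}$ are within factors $e^{\pm K(t-s)}$ of the transition probabilities of the type chain. Here $K$ depends only on the rates. In particular, $R^y_t$ is non-negative with positive diagonal, and by our hypotheses
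\begin{equation}\label{positive}
\ell R^y_T(R^y_t)^{-1}\ \text{ has positive coordinates for all } t<T,\ y\in[0,1].
\end{equation}
For an irreducible model with constant rates, every entry of $R^y_T$ is positive.

The \emph{union} of two local models is the model on $E\sqcup E'$ with no switches between the two parts. Its matrices and vectors are the direct sums of those of the two models, and we denote them by $R^\oplus_t$, $W^\oplus_\tau$ and so on.

\section{Proofs of fixed-$T$ results}\label{sec:fixed}

\subsection{The algebra spanned by trees}

\begin{lem}\label{algebra}
Let $\W$ be a subspace of $\R^E$ which is closed under coordinatewise products and contains a positive vector $g$. Then $\W$ is the space of functions constant on the blocks of some partition of $E$.
\end{lem}

\begin{proof}
Write $i\sim j$ if $f(i)=f(j)$ for all $f\in\W$. Fix $i$, and for each $j\not\sim i$ choose $f_j\in\W$ with $f_j(i)\ne f_j(j)$. Expanding the product shows that $g\prod_{j\not\sim i}(f_j-f_j(j)\one)$ lies in $\W$. It is a non-zero multiple of the indicator of the class of $i$.
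\end{proof}

\begin{lem}\label{span}
For a local model with constant rates, let $\W$ be the span of the vectors $W_\tau$ over all formal trees. There is a coarsest stable partition, and $\W$ is the space of functions constant on its blocks. Moreover, $R_t\W=\W$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
The space $\W$ is closed under every $*_t$. This means that $R_t\W$ is closed under coordinatewise products. It also contains the positive vector $R_ta$. By Lemma \ref{algebra}, $R_t\W$ is one of finitely many subspaces.

The set of $t$ at which $R_t\W$ equals a given subspace is closed. Since $[0,T]$ is connected, $R_t\W=R_0\W=\W$ for all $t$. Differentiating at $t=0$ gives $(B-2a)\W\subset\W$. As $a\in\W$, it follows that $B\W\subset\W$. Each $a_c$ lies in $\W$, so the partition associated with $\W$ is stable.

Now let $\mathcal U$ be the space of functions constant on the blocks of any stable partition. The vector field $x\mapsto Bx-x^2$ maps $\mathcal U$ to itself, so $x(t)\in\mathcal U$ for all $t$. Hence $R_t\mathcal U=\mathcal U$, and $\mathcal U$ is closed under every $*_t$. Thus $\W\subset\mathcal U$.
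\end{proof}

Applying the lemma with one mark and with $a$ constant shows that there is also a coarsest equitable partition.

\subsection{Proof of the classification, Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By the proof of Lemma \ref{span}, all the vectors involved in computing $R_TW_\tau$ are constant on the blocks of the coarsest stable partition. So \eqref{pulleddens} can be computed from the reduction. Models with the same reduction, up to a factor in $\bar\ell$, are therefore congruent.

Conversely, suppose the models are congruent. Apply Lemma \ref{span} to their union. This gives a space $\W^\oplus$ and a stable partition $\mathcal P$ of $E\sqcup E'$. Let $\ell^\oplus=(\ell,-\kappa\ell')$, with $\kappa$ as in Lemma \ref{formal}. Then $\ell^\oplus R^\oplus_T$ vanishes on $\W^\oplus$, and so on the indicator of every block of $\mathcal P$. By \eqref{positive}, this row vector is positive on $E$ and negative on $E'$. Hence every block meets both $E$ and $E'$.

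The restriction of $\W^\oplus$ to $E$ is spanned by the vectors $W_\tau$ of the first model. So $\mathcal P$ induces on $E$ the coarsest stable partition of that model, and likewise on $E'$. Thus $\mathcal P$ defines a bijection between the blocks of the two reductions. Since $\mathcal P$ is stable, this bijection matches $\bar B$ with $\bar B'$ and $\bar a_c$ with $\bar a'_c$.

Finally, $\ell^\oplus$ vanishes on $R^\oplus_T\W^\oplus=\W^\oplus$, which says that $\bar\ell=\kappa\bar\ell'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{known}]
We have
\[
\lambda=\sum_ca_c/p_c,\qquad \rho_c=a_c/\lambda,\qquad M=\lambda^{-1}B\lambda,\qquad r=M\one,\qquad Q=M-r.
\]
These formulas show that every stable partition is lumpable. The reduction of a minimal model is therefore $(B,(a_c),\ell)$ itself. The same formulas recover the rates and the $\rho_c$ from the reduction, and $\pi$ is the probability vector proportional to $\ell\lambda$.
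\end{proof}

\subsection{Proof of Theorem \ref{uniform}(a)}

Replace $u^y$ by $u^y/\rho$, $P^y_t$ by $\rho^{-1}P^y_t\rho$, and $V^y_\tau$ by $V^y_\tau/\rho$. The formulas \eqref{ueq}--\eqref{mix} keep their form, with $\rho_c$, $\lambda$, $M$ and $\pi$ replaced by $e_c$, $a$, $a^{-1}Ba$ and $\ell a$. The new $M$ is again an irreducible generator plus a diagonal matrix.

We may therefore assume $\rho=\one$, provided we allow $r$ to be any real vector and do not normalise $\pi$. Neither change affects the argument. It suffices to show that the models have the same $\lambda$, $Q$ and $r$, and proportional $\pi$. Call a quantity \emph{known} if it takes the same value in both models.

\medskip\noindent\emph{Step 1: trees with three leaves.}
Define measures on $[0,1]$ by
\[
m_i(dy)=c_k\,y^{k-1}(\pi P^y_T)_i\,\lambda_i^{k-1}\,dy.
\]
By \eqref{positive}, each has support $[0,1]$. Let $w_i$ be the mass of $m_i$, and let $\langle\cdot\rangle_i$ denote the mean under $m_i/w_i$.

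Joining a leaf carrying the vector $\one$ to a formal tree at height $0$ multiplies $V^y_\tau$ by $\lambda$. Do this $k-3$ times. Lemma \ref{formal} shows that
\[
L(V):=\sum_i\lambda_i^{-2}\int V_i^y\,m_i(dy)
\]
is known whenever $V^y=(e_j\star^y_se_l)\star^y_te_h$ with $j,l,h\in E$ and $s,t\in[0,T]$.

Put
\[
S_{ijl}(t,y)=\lambda_i^{-1}(e_j\star_t^ye_l)_i.
\]
Taking $V^y=(e_j\star_t^ye_l)\star^y_0e_i$ shows that $w_i\langle S_{ijl}(t,\cdot)\rangle_i$ is known. Since $S_{iii}(0,y)=1$, both $w_i$ and $\langle S_{ijl}(t,\cdot)\rangle_i$ are known.

\medskip\noindent\emph{Step 2: derivatives at height zero.}
Let $\alpha=r-2y\lambda$. By \eqref{ueq} and \eqref{Peq},
\[
A^y(0)=Q+\alpha,\qquad \dot A^y(0)=-2\lambda(yr-y^2\lambda)=\tfrac12(\alpha^2-r^2).
\]
For a matrix $G$ and a bilinear map $b$, write
\[
(\delta_Gb)(f,g)=b(Gf,g)+b(f,Gg)-Gb(f,g).
\]
By \eqref{star}, the first and second derivatives of $\star^y_t$ at $t=0$ are
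\begin{equation}\label{derivs}
b_1=\delta_{A^y(0)}\circ,\qquad b_2=\delta_{A^y(0)}b_1+\delta_{\dot A^y(0)}\circ.
\end{equation}
Here $b_1(f,g)=\Gamma(f,g)+\lambda\alpha fg$, where $\Gamma=\delta_Q\circ$ satisfies
\[
\Gamma(e_i,e_j)_i=\lambda_iq_{ij}\ \ \text{for all } j,\qquad \Gamma(e_j,e_j)_i=-q_{ij}\lambda_j\ \ \text{for } j\ne i.
\]
So at $t=0$ and for $j\ne i$,
\[
\partial_tS_{iij}=q_{ij},\qquad \partial_tS_{ijj}=-q_{ij}\lambda_j/\lambda_i,\qquad \partial_tS_{iii}=q_{ii}+\alpha_i.
\]
It follows that $Q$ is known. By irreducibility all the ratios $\lambda_j/\lambda_i$ are known, and so is each $\langle\alpha_i\rangle_i$.

To expand $b_2$, note that $(\delta_\alpha b)(e_i,e_j)_i=\alpha_jb(e_i,e_j)_i$ for any $b$. Note also that $\delta_Q\delta_\alpha\circ$ is $\Gamma$ with $\lambda$ replaced by $\lambda\alpha$. For all $i$ and $j$ we obtain, at $t=0$,
\[
\partial_t^2S_{iij}=\lambda_i^{-1}(\delta_Q\Gamma)(e_i,e_j)_i+q_{ij}(\alpha_i+\alpha_j)+\tfrac12(3\alpha_i^2-r_i^2)1_{\{i=j\}}.
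\]
The first term depends only on $Q$ and the ratios of the birth rates. Hence
\begin{equation}\label{second}
q_{ij}\langle\alpha_j\rangle_i\quad\text{and}\quad 3\langle\alpha_i^2\rangle_i-r_i^2\quad\text{are known.}
\end{equation}

Next, differentiate $(e_i\star^y_se_i)\star^y_te_i$ once in $s$ and once in $t$ at zero. The result is $b_1(b_1(e_i,e_i),e_i)$, and applying $L$ to it gives the known quantity
\[
L\big(\Gamma(\Gamma(e_i,e_i),e_i)\big)+w_i\langle2q_{ii}\alpha_i+\alpha_i^2\rangle_i-\sum_{j\ne i}w_j\frac{\lambda_i^2}{\lambda_j^2}\,q_{ji}\langle\alpha_i\rangle_j.
\]
The first term depends only on $Q$, the $w_j$ and the ratios of the birth rates. So $\langle\alpha_i^2\rangle_i$ is known. By \eqref{second}, $r_i^2$ is known.

\medskip\noindent\emph{Step 3: the two models mix over the same family.}
We have shown that $Q'=Q$ and $\lambda'=\theta\lambda$ for some $\theta>0$. If $q_{ij}>0$, then
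\[
r_j-r_i\lambda_j/\lambda_i=\langle\alpha_j-\alpha_i\lambda_j/\lambda_i\rangle_i
\]
is known. By irreducibility, $r'=r-2\zeta\lambda$ for some real number $\zeta$. The equality $(r')^2=r^2$ now reads
\begin{equation}\label{equilibrium}
\zeta r-\zeta^2\lambda=0.
\end{equation}
Let $v=\zeta\one+\theta u'^{\,y}$. The equation \eqref{ueq} for the second model gives
\[
\dot v=Qv+(r-2\zeta\lambda)(v-\zeta\one)-\lambda(v-\zeta\one)^2=Qv+rv-\lambda v^2,
\]
where we used \eqref{equilibrium}. Moreover, $A'^{\,y}=Q+r-2\lambda v$.

For any real $z$, define $u^z$, $P^z_t$ and $S_{iii}(t,z)$ for small $t$ by the equations of the first model. We have just shown that
\begin{equation}\label{shift}
S'_{iii}(t,y)=S_{iii}(t,\zeta+\theta y).
\end{equation}

\medskip\noindent\emph{Step 4: recovering the mixing measure.}
The equations \eqref{ueq} and \eqref{Peq} show recursively that the coefficient of $t^n$ in $S_{iii}(t,z)$ is a polynomial in $z$. We claim that its degree is exactly $n$.

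Put $\epsilon=1/z$, $\hat u(s)=\epsilon u^z(\epsilon s)$ and $\hat P_s=P^z_{\epsilon s}$. Then
\[
\frac{d\hat u}{ds}=\epsilon M\hat u-\lambda\hat u^2,\quad \hat u(0)=\one,\qquad \frac{d\hat P_s}{ds}=(\epsilon M-2\lambda\hat u)\hat P_s,\quad \hat P_0=I.
\]
The Taylor coefficients of $\hat u$, $\hat P$ and $\hat P^{-1}$ in $s$ are polynomials in $\epsilon$. At $\epsilon=0$ the solution is $\hat u=(1+\lambda s)^{-1}$ and $\hat P_s=(1+\lambda s)^{-2}$. So as $z\to\infty$, the Taylor coefficients of $s\mapsto S_{iii}(s/z,z)$ converge to those of $(1+\lambda_is)^{-2}$. Our polynomial therefore has leading term $(n+1)(-\lambda_iz)^n$, which proves the claim.

These polynomials form a basis of $\R[z]$. By Step 1 and \eqref{shift}, the variable $y$ under $m_i/w_i$ has the same moments as $\zeta+\theta y$ under $m'_i/w_i$. Both variables are bounded, so they have the same law. Their supports are $[0,1]$ and $[\zeta,\zeta+\theta]$, whence $\zeta=0$ and $\theta=1$.

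Thus $\lambda'=\lambda$, $r'=r$, and $m_i'=m_i$ for every $i$. The last equality says that $c_k\pi P^y_T=c_k'\pi'P^y_T$. Since $P^y_T$ is invertible, $\pi$ and $\pi'$ are proportional. \qed

\subsection{Proof of Theorem \ref{uniform}(b)}

All limits in this proof are taken along the values of $k$ for which the $k$-samples agree. Let $\Lambda=\max_ia_i$. We first show that $\Lambda=\Lambda'$.

By \eqref{xeq}, the derivative of $a*^y_ta$ at $t=0$ is $2a(Ba)-B(a^2)-2ya^3$. Write this as $a^2G^y$, so that
\[
G^y=G^1+2(1-y)a.
\]
Take $j$ pairs of leaves, joined at heights $t_1,\ldots,t_j$, together with $k-2j$ single leaves. Join all of these at height $0$ to make a formal tree. Sum over the marks, and differentiate once in each of $t_1,\ldots,t_j$ at zero. By Lemma \ref{formal} and \eqref{pulleddens},
\[
c_k\int_0^1y^{k-1}\,\ell R^y_T\big(a^k(G^y)^j\big)\,dy
\]
is the same for both models whenever $0\le2j\le k$.

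Let $\nu_k$ be the probability measure on $[0,1]\times E$ with density proportional to $y^{k-1}(\ell R^y_T)_ia_i^k$. Then for every polynomial $p$ of degree at most $k/2$, the mean of $p(G^y_i)$ under $\nu_k$ is the same for both models.

By Hermite interpolation, choose $p$ with value $0$ and derivative $1$ at each of the finitely many numbers $G^1_i$ arising in either model. Then
\[
p(G^y_i)=2(1-y)a_i+O((1-y)^2).
\]
The function $y\mapsto(\ell R^y_T)_i$ is continuous and positive on $[0,1]$. Hence $\nu_k$ concentrates on the types with $a_i=\Lambda$. Given the type, the mean of $k(1-y)$ tends to $1$ and the mean of $k(1-y)^2$ tends to $0$. So the mean of $kp(G^y_i)$ tends to $2\Lambda$. The same argument applies to the second model, and so $\Lambda=\Lambda'$.

Let $h$ be the indicator of $\{i:a_i=\Lambda\}$. Given a formal tree $\tau$ with $j$ leaves, take $k-j$ further leaves joined at height $0$, and join them to $\tau$ at height $T$. After summing over the marks of the new leaves, \eqref{mix} becomes $c_kI_k(\tau)$, where
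\[
I_k(\tau)=\int_0^1y^{k-1}\,\ell\big((R^y_Ta^{k-j})(R^y_TW^y_\tau)\big)\,dy.
\]
As $k\to\infty$,
\[
k\Lambda^{j-k}I_k(\tau)\longrightarrow\ell\big((R_Th)(R_TW_\tau)\big).
\]
By irreducibility, $R_Th$ is positive. So the limit is positive when $\tau$ is a single leaf and we sum over its mark. Since $c_kI_k=c'_kI'_k$, the ratio $c'_k/c_k$ converges to some $\kappa\in(0,\infty)$.

Pass to the union of the two models, and put $\ell^\oplus=(\ell,-\kappa\ell')$. We have shown that
\[
\ell^\oplus\big((R^\oplus_Th^\oplus)f\big)=0\qquad\text{for all } f\in R^\oplus_T\W^\oplus=\W^\oplus.
\]
Because $\Lambda=\Lambda'$, the vector $h^\oplus$ is the limit of $(a^\oplus/\Lambda)^n$, and so belongs to $\W^\oplus$. By Lemma \ref{span}, $R^\oplus_Th^\oplus$ is a positive element of $\W^\oplus$, and multiplication by it maps $\W^\oplus$ onto itself. Hence $\ell^\oplus$ vanishes on $\W^\oplus$. In particular $\ell R_TW_\tau=\kappa\ell'R'_TW'_\tau$ for every $\tau$, and the models are congruent. \qed

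\section{Proofs of asymptotic-$T$ results}\label{sec:asy}

Let $Z(s)$ be the vector of type counts a time $s$ after the start. We use the following limit theorem for irreducible supercritical Markov branching processes with finitely many types and bounded offspring numbers \cite[Section V.7]{AN}. Survival has positive probability from every type, and almost surely
\begin{equation}\label{KS}
e^{-\gamma s}Z(s)\to\xi\varpi.
\end{equation}
Here $\varpi$ is the left Perron eigenvector of $M$, normalised to be a probability vector, and the random variable $\xi$ is positive almost surely on survival.

By Chebyshev's inequality, $e^{-\gamma T}N\to\xi\varpi\rho$ in probability. So the events $\{N\ge1\}$ and $\{N\ge k_T\}$ both differ from the event of survival by events of vanishing probability.

\begin{proof}[Proof of Theorem \ref{asymptotic}(a)]
Cut $\T$ at height $1$, and consider the subtrees below the cut. For a measurable set $H$ of non-empty trees, let $N_H$ be the number of these subtrees which lie in $H$.

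Given $Z(T-1)$, the variable $N_H$ is a sum of independent indicators. Its conditional mean is $\sum_iZ_i(T-1)p_i(H)$, where $p_i$ is the law of $\T$ for horizon $1$ and initial type $i$. Its conditional variance is at most $\sum_iZ_i(T-1)$.

By \eqref{KS}, on survival the proportion of subtrees lying in $H$ converges in probability to
\[
\frac{\sum_i\varpi_ip_i(H)}{\varpi u(1)}.
\]
This is the probability of $H$, given $\{N\ge1\}$, for the model with horizon $1$ and initial law $\varpi$. If the pairs $(\bar B,(\bar a_c))$ do not agree, then Theorem \ref{main} provides a set $H$ for which the two limits differ. So the total variation distance tends to one.

Conversely, suppose that the pairs agree. Consider trees $\tau$ with no split above height $T-1$. The vector $R_{T-1}W_\tau$ is non-negative and constant on blocks, and takes the same values in both models. The conditional density of $\tau$ is
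\[
\frac{\ell\,(R_TR_{T-1}^{-1})\,R_{T-1}W_\tau}{\ell x(T)}.
\]
The entries of $R_TR_{T-1}^{-1}$ are bounded away from $0$ and $\infty$ uniformly in $T$, by the Feynman-Kac bound of Section \ref{sec:dens}. The same is true of $x(T)$, by supercriticality. So on these trees the ratio of the two densities is bounded above and below.

These trees have probability bounded away from zero, since the initial particle may do nothing for a unit of time and then leave recorded descendants. Hence the total variation distance stays away from one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}(b)]
Let $u^*_i$ be the probability of survival from type $i$. Fix $s$, and let $\mathcal S_s$ be the unmarked tree spanned by those particles alive at time $s$ whose descendants never die out. Then $\mathcal S_s$ has the law of $\T$ for the model with horizon $s$, one mark, and $\rho=u^*$.

Apply \eqref{KS} to the descendants of each particle alive at time $s$. Each surviving family contains a fraction of the recorded particles which converges in probability to a positive limit. The other families eventually contain none. Since $k_T\to\infty$, with probability tending to one the sample meets exactly the surviving families. The part of $\T_{k_T}$ before time $s$ is then $\mathcal S_s$.

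So the lower limit of the distance in (b) is at least the total variation distance between the laws of $\mathcal S_s$ and $\mathcal S'_s$, each conditioned to be non-empty. We let $s\to\infty$ and apply part (a) with $a=\lambda u^*$. It remains to check that for this choice of $a$, the coarsest stable partition is the coarsest equitable one.

Solve $\dot x=Bx-x^2$ from $x(0)=\epsilon\one$, with $0<\epsilon\le\min_i\lambda_i$. The solution stays constant on the blocks of any equitable partition. Also $x(t)/\lambda$ is the probability of having a recorded descendant when $\rho=\epsilon/\lambda$, and this tends to $u^*$. Hence $\lambda u^*$ is constant on those blocks, and every equitable partition is stable.
\end{proof}

\section{Proofs of the extensions}\label{sec:ext}

\subsection{Time-dependent rates}
Analyticity is no longer available, so we use only genuine trees. The densities are continuous, so we may still allow several splits to have the same height.

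\begin{proof}[Proof of Theorem \ref{timedep}]
The condition is sufficient by \eqref{xeq} and \eqref{pulleddens}. For the converse, let $n=1$ if the types are observed and $n=d$ otherwise. Suppose the conditional laws agree on trees with at most $3n$ leaves.

Let $\mathcal U\subset\R^E\oplus\R^{E'}$ be the span of the products of between $1$ and $n$ of the vectors $a_c^\oplus$. Each such product is the vector of a tree with all its splits at height $0$.

The space $\mathcal U$ projects onto $\R^E$. This is clear for observed types. In general, for each $j\ne i$ choose a mark $c_j$ with $a_{c_j}(i)\ne a_{c_j}(j)$. Then $a\prod_{j\ne i}(a_{c_j}-a_{c_j}(j)\one)$ is a non-zero multiple of $e_i$. Likewise $\mathcal U$ projects onto $\R^{E'}$.

Put $\kappa=\P(N\ge1)/\P'(N\ge1)$. For $t<T$ let $\omega=\ell R_TR_t^{-1}$ and $\omega'=\kappa\ell'R'_T(R'_t)^{-1}$. Both are positive by \eqref{positive}. Join two or three of the above trees at height $t$. For all $(f,f')$, $(g,g')$ and $(h,h')$ in $R_t^\oplus\mathcal U$ we obtain
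\begin{equation}\label{forms}
\omega(fg)=\omega'(f'g'),\qquad \omega(fgh)=\omega'(f'g'h').
\end{equation}
Taking $g=f$ shows that $f=0$ if and only if $f'=0$. So $R^\oplus_t\mathcal U$ is the graph of a linear bijection $J_t:\R^E\to\R^{E'}$. By \eqref{forms},
\[
\omega'\big(J_t(fg)\,J_th\big)=\omega(fgh)=\omega'\big(J_tf\,J_tg\,J_th\big)\qquad\text{for all } h.
\]
Hence $J_t(fg)=J_tf\,J_tg$. A multiplicative linear bijection permutes the minimal idempotents, so $J_t$ is induced by a bijection between $E$ and $E'$.

But $J_t=R'_tJ_0R_t^{-1}$ is continuous in $t$, and so it is constant. After relabelling, $a_c=a'_c$ for all $c$, and $R_t=R'_t$ for all $t\in[0,T]$. Then $x$ and $x'$ both solve
\[
\dot x=(\dot R_tR_t^{-1})x+x^2,\qquad x(0)=a.
\]
So $x=x'$, and $B=\dot R_tR_t^{-1}+2x=B'$. Finally, \eqref{forms} gives $\omega=\omega'$, and so $\ell=\kappa\ell'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{contrast}]
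Suppose the models are congruent. Equality of the $a_c$ forces the relabelling to be the identity, and gives $\lambda(0)=\lambda'(0)$. The off-diagonal entries of $B(0)$ then give $Q=Q'$. By irreducibility, the off-diagonal entries of $B(t)$ show that $g(t)=\lambda_i'(t)/\lambda_i(t)$ does not depend on $i$. The diagonal entries give $r'_i=r_i-\dot g/g$. Since $\ell$ and $\ell'$ are proportional, $\pi=\pi'$.

Conversely, these relations give equal $B$ and $a_c$, and proportional $\ell$.
\end{proof}

\subsection{Type changes at birth}
The rates correspond linearly and bijectively to pairs $(M,\circ)$. Indeed, $\circ$ gives the $\lambda_{ijl}$, and then
\begin{equation}\label{rates}
\mu=\one\circ\one-M\one,\qquad q_{ij}=M_{ij}-2(\one\circ e_j)_i\quad(i\ne j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{clado}(a)]
Consider two conditions on a model:
\begin{enumerate}
\item[(i)] the bilinear form $(f,g)\mapsto\pi P_T(f\circ g)$ is non-degenerate;
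\item[(ii)] the only matrix $G$ with $\delta_G\circ=0$ is $G=0$.
\end{enumerate}
Each condition holds off the zero set of a function which is real-analytic on a neighbourhood of the convex parameter set.

Both conditions hold for a local model with $\pi>0$. For (i), the form is then diagonal with positive entries. For (ii), the identity $G(e_i\circ e_i)=2e_i\circ Ge_i$ forces $Ge_i=0$. So both hold almost everywhere.

Suppose a model satisfying (i) and (ii) is congruent to another. The $\rho_c$ span $\R^E$, so we may place arbitrary vectors at the leaves in Lemma \ref{formal}. Trees with one leaf give $\pi P_T=\kappa\pi'P'_T$; call this row vector $\omega$. Trees with two and three leaves give
\[
\omega(f\circ h)=\omega(f\circ'h),\qquad \omega\big((f\star_tg)\circ h\big)=\omega\big((f\star'_tg)\circ'h\big).
\]
By (i), $\star_t=\star'_t$ for all $t$. In particular $\circ=\circ'$.

Differentiating at $t=0$ as in \eqref{derivs} gives $\delta_G\circ=0$, where $G=A(0)-A'(0)=M-M'$. By (ii), $M=M'$, so the rates agree. Then $P_T=P'_T$, and $\pi=\pi'$.
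\end{proof}

\begin{proof}[Proof of Theorem \ref{clado}(b)]
Choose a non-zero row vector $\phi$ with $\phi\rho_c=0$ for all $c$. Necessarily $|E|\ge2$, so $M$ has positive off-diagonal entries and is not a scalar matrix. Hence there is a column vector $v$ such that the matrix $v\phi$ does not commute with $M$.

Put $S=I+\epsilon v\phi$, so that $S\rho_c=\rho_c$, and define
\[
M'=SMS^{-1},\qquad f\circ'g=S(S^{-1}f\circ S^{-1}g),\qquad \pi'=\frac{\pi S^{-1}}{\pi S^{-1}\one}.
\]
For small $\epsilon$, the rates given by \eqref{rates} and the coordinates of $\pi'$ are positive. So these formulas define a model.

For this model $u'=Su$, $P'_t=SP_tS^{-1}$ and $V'_\tau=SV_\tau$. Therefore $\pi'P'_TV'_\tau$ is a constant multiple of $\pi P_TV_\tau$, and the two models are congruent. The derivative of $M'$ in $\epsilon$ at zero is $v\phi M-Mv\phi\ne0$, so $M'$ takes infinitely many values.
\end{proof}

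\end{document}
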